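\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the deviation inequalities for the empirical Wasserstein distance in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the deviation inequalities of Dedecker and Merlev\`ede for the Wasserstein distance of order $p$ between an empirical measure on $\R^d$ and the sampled law, under a weak moment of order $rp$. The transport cost is dominated by a seminorm in which a point $z$ weighs at most $|z|^p$, and this seminorm is compared with its mean. The resulting inequality also yields their Baum--Katz, almost sure and moment results, several of them in a sharper form.
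\end{abstract}

\section{Introduction and notations}

Let us first fix the setting. The variables $X,X_1,X_2,\ldots$ are independent with law $\mu\neq\delta_0$ on $\R^d$, and $\mu_n=n^{-1}\sum_{i\le n}\delta_{X_i}$. For $p\ge1$, $W_p^p(\nu,\mu)$ is the infimum of $\int|z-z'|_2^p\,\pi(dz,dz')$ over the couplings $\pi$ of $\nu$ and $\mu$, where $|\cdot|_2$ is the Euclidean norm. Our bounds concern
$$
T_n=\max_{1\le k\le n}k\,W_p^p(\mu_k,\mu)\,,
$$
so they apply in particular to $nW_p^p(\mu_n,\mu)$. Write $|z|=\max_i|z_i|$, and
$$
\xi=|X|^p,\qquad G(s)=\P(\xi>s),\qquad \sigma=\|\xi\|_2,\qquad V=\int_0^\infty\sqrt{G(s)}\,ds\,.
$$
Given $r>1$, let $w=\sup_{s>0}s\,G(s)^{1/r}\le\|\xi\|_r$. In the notations of \cite{DM}, where $H(t)=\P(|X|>t)$, one has $w=\|X\|_{rp,w}^p$ and $V=p\int_0^\infty t^{p-1}\sqrt{H(t)}\,dt$.

The dimension acts on the rates through one function. Let $\psi(u)=u$ on $[0,1]$, and for $u\ge1$ let
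$$
\psi(u)=\begin{cases}\sqrt u&\text{if }p>d/2,\\ \sqrt u\,\log(eu)&\text{if }p=d/2,\\ u^{1-p/d}&\text{if }p<d/2.\end{cases}
$$
Its growth exponent is $\gamma=\max(1/2,1-p/d)$. Put
$$
M_n=\int_0^\infty\psi(nG(s))\,ds\,.
$$
Note that $\psi(u)\le2u$ and that $\psi(u)/\sqrt u$ is nondecreasing. This monotonicity, Minkowski's inequality for $\xi=\int_0^\infty\ind_{\xi>s}\,ds$, and the bound $G(s)\le\min(1,(w/s)^r)$ give respectively
\begin{equation}\label{easy}
M_n\le V\psi(n),\qquad \sigma\le V,\qquad V\le\frac{r}{r-2}\,w\quad\text{if }r>2\,.
\end{equation}

Dedecker and Merlev\`ede \cite{DM} bounded $\P(W_p^p(\mu_n,\mu)>x)$ assuming only that $w<\infty$ (their Theorems 2.1 and 2.2; we use the numbering of the arXiv version). Our main purpose is to give a simpler proof of these inequalities. The other theorems of \cite{DM} then follow in a few lines each.

In \cite{DM}, the transport cost is bounded by a sum over dyadic cells, taken from Fournier and Guillin \cite{FG}, and the von Bahr--Esseen or Rosenthal inequality is applied cell by cell. The exponents and the truncation level must then be adapted to the dimension and to each statement. For $r>2$ the proof also relies on the exponential estimates of \cite{FG}. Larsson, Park and Wiesel \cite{LPW} obtain related bounds under strong moments, from the compact case of \cite{FG} and self-normalized empirical processes. Recently, Dedecker, Fischer and Michel \cite{DFM} sharpened the inequalities of \cite{DM} and extended them to supports of finite covering dimension in Polish spaces, a setting we do not consider. They treat bounded supports by Rosenthal's inequality with optimal constants, then use a decomposition from \cite{BLG} and adapt computations of \cite{FG,DM}.

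Here the cells are used only to estimate a mean. The point is that the whole dyadic sum is a seminorm of $\sum_i(\delta_{X_i}-\mu)$, and that the seminorm of $\delta_z$ is at most $|z|^p$. Above its mean, it therefore satisfies the same bounds as a sum of independent real variables of size $\xi$, whatever the dimension. One truncation and one exponential estimate cover all the cases, and the only outside results needed are Doob's maximal inequalities.

Each ingredient has a history. Multiscale matching is used in \cite{DSS,BLG,FG,WB}. Our seminorm is a scale invariant variant of the majorant in \cite[Lemmas 5 and 6]{FG}, which we obtain from a single matching of the whole space, and its mean is estimated as in \cite{FG}. Comparing the norm of a sum with its mean through a martingale is the method of Yurinskii \cite{Yu} and de Acosta \cite{dA}; see \cite{EL} for a Banach space form of the Fuk--Nagaev inequality \cite{FN}. Concentration around the mean has been applied to the Wasserstein distance itself for $p=1$ \cite{DF}, for bounded supports \cite{WB}, and under exponential moments \cite{Le}. What we add is the observation that, applied to the dyadic majorant, this method gives all the results of \cite{DM} at once, for every $p$.

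\smallskip

Section \ref{di} contains the deviation inequalities. Sections \ref{lmd}, \ref{as} and \ref{mi} deal with moderate deviations, almost sure rates and moments. Everything is proved in Section \ref{proofs}.

\smallskip

We write $f\ll g$ when $f\le Cg$ with $C$ depending only on $p$, $d$ and the exponents $r,q,\alpha$ under consideration. The bounds of \cite{DM} that contain $\log n$ are understood for $n\ge2$.

\section{Deviation inequalities under weak moment conditions}\label{di}

We start with $r\in(1,2)$.

\begin{Theorem}\label{weak1}
Let $r\in(1,2)$ and $w<\infty$. For all $n\ge1$ and $x>0$,
$$
\P(T_n>nx)\ll\frac{w^r}{x^r}\,\rho_n\,,\quad\text{where}\quad
\rho_n=\begin{cases}n^{-(r-1)}&\text{if }p>d(r-1)/r,\\ n^{-(r-1)}(\log (en))^r&\text{if }p=d(r-1)/r,\\ n^{-rp/d}&\text{if }p<d(r-1)/r.\end{cases}
$$
\end{Theorem}

\begin{Remark}
This is the maximal version of \cite[Theorem 2.1]{DM}, without the second logarithmic factor of the critical case. The proof also shows that $\rho_n$ may be replaced by $n^{-(r-1)}$ in every dimension, once $x$ exceeds a constant times $M_n/n$. A refinement of this kind appears in \cite[Theorem 1]{DFM}.
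\end{Remark}

For $r>2$, let $\phi(s)$ be $s^2$ if $p>d/2$, $(s/\log(2+1/s))^2$ if $p=d/2$, and $s^{d/p}$ if $p<d/2$.

\begin{Theorem}\label{weak2}
Let $r>2$ and $w<\infty$. There are positive constants $c=c(p,d)$ and $A=A(p,d,r)$ such that, for all $n\ge1$ and $x>0$,
$$
\P(T_n>nx)\ll e^{-n\phi(x/w)}\,\ind_{x\le Aw}+\frac{w^r}{x^rn^{r-1}}+e^{-cnx^2/\sigma^2}\,.
$$
\end{Theorem}

\begin{Remark}
Since $\sigma\le V$, the last term is $\ll V^qx^{-q}n^{-q/2}$ for every $q>r$. This gives \cite[Theorem 2.2]{DM}, with the same dependence of the constants on the parameters.
\end{Remark}

Both theorems, and all those below, come from the following inequality of Fuk--Nagaev type. Let $h_q(u)=\min(u,u^q)$.

\begin{Theorem}\label{master}
Assume that $\E\xi<\infty$. There is a constant $K=K(p,d)$ such that, for all $q\ge2$, $n\ge1$ and $x>0$,
\begin{equation}\label{FN}
\P\big(T_n>K(M_n+x)\big)\le3\exp\Big(-\frac{x^2}{16n\,\E(\xi^2\ind_{\xi\le x})}\Big)+3(8q)^q\,n\,\E h_q(\xi/x)\,.
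\end{equation}
In particular, since $e^{-1/a}\le a$ for $a>0$,
\begin{equation}\label{FN2}
\P\big(T_n>K(M_n+x)\big)\ll n\,\E h_2(\xi/x)\,.
\end{equation}
\end{Theorem}

\section{Large and moderate deviations}\label{lmd}

Replacing $x$ by $xn^{\alpha-1}$ in Theorems \ref{weak1} and \ref{weak2} gives Corollaries 3.1 and 3.2 of \cite{DM}. Under strong moments we have a result of Baum--Katz type.

\begin{Theorem}\label{BK}
Let $r>1$, $\|\xi\|_r<\infty$ and $\alpha\in[1/r,1]$. If $\alpha>\gamma$, then for every $x>0$,
\begin{equation}\label{series}
\sum_{n\ge1}n^{\alpha r-2}\,\P(T_n>xn^\alpha)<\infty\,.
\end{equation}
If $r<2$ and $p<d(r-1)/r$, then \eqref{series} also holds for $\alpha=1-p/d$ and $x\ge C\|\xi\|_r$, where $C=C(p,d,r)$.
\end{Theorem}

\begin{Remark}
This contains Theorems 3.3 and 3.4 of \cite{DM}. In the second item of their Theorem 3.3 the weight is $n^{\alpha r-1-r\gamma}$ with $r\gamma>1$, which is smaller than ours. In the third item the threshold has an extra factor $(\log n)^{1/r}$, which eventually exceeds any constant.
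\end{Remark}

\section{Almost sure results}\label{as}

\begin{Theorem}\label{LIL}
The following assertions hold almost surely.
\begin{itemize}
\item Let $r\in(1,2)$ and $\|\xi\|_r<\infty$. If $p>d(r-1)/r$, then $T_n/n^{1/r}\to0$. If $p<d(r-1)/r$, then $\limsup_n T_n/n^{1-p/d}\ll\|\xi\|_r$.
\item Let $V<\infty$. If $p>d/2$, then $\limsup_n T_n/\sqrt{n\log\log n}\ll\sigma$. If $p\le d/2$, then $\limsup_n T_n/\psi(n)\ll V$.
\end{itemize}
\end{Theorem}

\begin{Remark}
This contains Corollary 4.1 and Theorem 4.2 of \cite{DM}. It also shows that in large dimension $W_p^p(\mu_n,\mu)=O(n^{-p/d})$ almost surely, without their factors $(\log n)^{1/r}$ and $(\log\log n)^{p/d}$.
\end{Remark}

\section{Moment inequalities}\label{mi}

\begin{Theorem}\label{mom}
If $\E\xi<\infty$, then $\E T_n\ll M_n$. Moreover,
$$
\Big\|\frac{T_n}n\Big\|_r^r\ll\begin{cases}\rho_n\,\E\xi^r&\text{if }r\in(1,2),\\[1mm]
\big(V\psi(n)/n\big)^r+n^{-(r-1)}\,\E\xi^r&\text{if }r\ge2.\end{cases}
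$$
\end{Theorem}

\begin{Remark}
To recover \cite[Theorem 5.1]{DM}, with its parameters $M>0$ and $q\in(1,2]$, split the integral $M_n$ at $s=M^p$. Above this level use $\psi(u)\le2u$. Below it, use that for $u\le n$ one has $\psi(u)\ll u^{1/q}$, $u^{1-p/d}\log(en)$ or $u^{1-p/d}$ when $p$ is respectively larger than, equal to or smaller than $d(q-1)/q$.

The cases $r=2$, $r<2$ and $r>2$ give, with \eqref{easy}, Theorems 5.2, 5.3 and 5.4 of \cite{DM}. The first bound of their Theorem 5.4, stated there for $p>d(r-1)/r$, thus holds for all $p>d/2$.
\end{Remark}

\section{Proofs}\label{proofs}

For $j\in\mathbb Z$, let $I_j=[-2^j,2^j)^d$, and let $\mathcal Q_j$ be the family of the cubes $2^j(v+[0,1)^d)$, $v\in\mathbb Z^d$, that lie outside $I_j$. For a signed measure $\theta$, define the seminorm
$$
N(\theta)=\frac12\sum_{j\in\mathbb Z}2^{pj}\sum_{Q\in\mathcal Q_j}|\theta(Q)|\,.
$$
A point $z$ can lie in a cube of $\mathcal Q_j$ only if $2^j\le|z|$. Summing a geometric series, we get
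\begin{equation}\label{weight}
N(\theta)\le\int|z|^p\,|\theta|(dz)\,.
\end{equation}
We shall apply $N$ to $S_k=\sum_{i\le k}(\delta_{X_i}-\mu)$ and to its restrictions $\ind_FS_k$ to Borel sets $F$.

\subsection{Proof of Theorem \ref{master}}

\noindent{\bf Step 1: transport.} We show that, for every probability measure $\nu$,
\begin{equation}\label{transport}
W_p^p(\nu,\mu)\le2(4\sqrt d)^p\,N(\nu-\mu)\,.
\end{equation}
The partition $\mathcal P_j=\mathcal Q_j\cup\{I_j\}$ of $\R^d$ refines $\mathcal P_{j+1}$, and its cells have Euclidean diameter at most $2^{j+1}\sqrt d$. Fix $J\in\mathbb Z$. At the stages $j=J,J+1,\ldots$, match as much of the remaining mass as possible inside each cell $P\in\mathcal P_j$. That is, if $\nu',\mu'$ are the parts of $\nu,\mu$ not yet matched, add to the plan the measure $(\ind_P\nu')\otimes(\ind_P\mu')/\max(\nu'(P),\mu'(P))$, with $0/0=0$.

Up to stage $j$, the two measures lose the same mass in each $P\in\mathcal P_j$, and after that stage one of them has nothing left in $P$. The mass of each measure still unmatched is then
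$$
u_j=\frac12\sum_{P\in\mathcal P_j}|\nu(P)-\mu(P)|\le\sum_{Q\in\mathcal Q_j}|\nu(Q)-\mu(Q)|\,,
$$
where we used $(\nu-\mu)(I_j)=-\sum_{Q\in\mathcal Q_j}(\nu-\mu)(Q)$. As $u_j\le(\nu+\mu)(I_j^c)\to0$, the plan is a coupling of $\nu$ and $\mu$. Stage $j+1$ moves a mass at most $u_j$, so the cost is at most
$$
(2^{J+1}\sqrt d)^p+\sum_{j\ge J}(2^{j+2}\sqrt d)^p\,u_j\,.
$$
Letting $J\to-\infty$ gives \eqref{transport}.

\medskip

\noindent{\bf Step 2: the mean.} We show that, for every Borel set $F$,
\begin{equation}\label{mean}
\E\max_{k\le n}N(\ind_FS_k)\le C(p,d)\,M_n\,.
\end{equation}
The triangle inequality and Doob's $L^2$ inequality give
$$
\E\max_{k\le n}|S_k(Q\cap F)|\le2\min\big(n\mu(Q),\sqrt{n\mu(Q)}\big)\,.
$$
Each cube of $\mathcal Q_j$ lies in a shell $I_{m+1}\setminus I_m$ with $\ell=m-j\ge0$, and this shell contains at most $2^{d(\ell+2)}$ cubes of $\mathcal Q_j$. Put $v_m=n\mu(I_{m+1}\setminus I_m)$. By the Cauchy--Schwarz inequality in each shell, the left side of \eqref{mean} is at most
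$$
2^d\sum_{m\in\mathbb Z}2^{pm}\sum_{\ell\ge0}2^{-p\ell}\min\big(v_m,\sqrt{2^{d\ell}v_m}\big)\,.
$$
The inner sum is at most $2v_m$. If $v_m\ge1$, it is also at most
$$
\sqrt{v_m}\sum_{\ell\ge0:\ 2^{d\ell}\le v_m}2^{(d/2-p)\ell}+2v_m^{1-p/d}\,.
$$
It is therefore $\ll\psi(v_m)$. Finally, $v_m\le nG(s)$ for $s\in(2^{p(m-1)},2^{pm})$, so that $\sum_m2^{pm}\psi(v_m)\le2M_n$. This proves \eqref{mean}.

\medskip

\noindent{\bf Step 3: deviation from the mean.} Let $y=x/(8q)$, $F=\{z:|z|^p\le y\}$ and $D_k=N(\ind_FS_k)$. Put $\eta(z)=|z|^p\ind_F(z)$, and write $\eta=\eta(X)$.

By \eqref{weight}, $D_n$ is a bounded function of $X_1,\ldots,X_n$ which changes by at most $\eta(z)+\eta(z')$ when one argument moves from $z$ to $z'$. The same bound holds for $g(z)=\E(D_n\mid X_1,\ldots,X_{i-1},X_i=z)$, with $X_1,\ldots,X_{i-1}$ held fixed. We symmetrize as in \cite{Ko}. If $X'$ is an independent copy of $X$ and $\lambda\ge0$, then Jensen's inequality, symmetry and the convexity of $\cosh$ give
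$$
\E e^{\lambda(g(X)-\E g(X))}\le\E\cosh\big(\lambda(g(X)-g(X'))\big)\le\E\cosh(2\lambda\eta)\,.
$$
Using this for $i=n,\ldots,1$, we get $\E e^{\lambda(D_n-\E D_n)}\le(\E\cosh(2\lambda\eta))^n$. Now $(D_k)$ is a sum of absolute values of martingales, hence a submartingale. By Doob's inequality,
\begin{equation}\label{chernoff}
\P\Big(\max_{k\le n}D_k>\E D_n+x\Big)\le\exp\big(-\lambda x+n\,\E(\cosh(2\lambda\eta)-1)\big)\,.
\end{equation}
For $u\ge0$ one has $\cosh u-1\le u^2+u^qe^u$: the first term suffices if $u\le1$, the second if $u\ge1$. Take $\lambda=2t/x$ with $t\ge0$. Then $u=2\lambda\eta=\frac t{2q}\cdot\frac\eta y$ satisfies $u^q\le(\eta/y)^qe^{t/2}$ and $e^u\le e^{t/2}$. So the probability in \eqref{chernoff} is at most
$$
\exp(-2t+at^2+be^t),\qquad\text{where}\quad a=\frac{16n\,\E\eta^2}{x^2},\quad b=\frac{n\,\E\eta^q}{y^q}\,.
$$
If $0<b<1$, the choice $t=\min(1/a,\log(1/b))$ bounds it by $e^{1-t}\le3e^{-1/a}+3b$. The last bound is trivial if $b\ge1$, and if $b=0$ the $D_k$ vanish almost surely.

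Outside $F$, \eqref{weight} and Markov's inequality give
$$
\P\Big(\max_{k\le n}N(\ind_{F^c}S_k)>x\Big)\le\frac{2n}x\,\E(\xi\ind_{\xi>y})\le\frac ny\,\E(\xi\ind_{\xi>y})\,.
$$
Adding the two estimates,
$$
\P\Big(\max_{k\le n}N(S_k)>\E D_n+2x\Big)\le3e^{-1/a}+3n\,\E h_q(\xi/y)\,.
$$
Since $y\le x$ and $h_q(\xi/y)\le(8q)^qh_q(\xi/x)$, inequality \eqref{FN} follows from \eqref{transport} and \eqref{mean}. \qed

\subsection{Proof of Theorems \ref{weak1} and \ref{weak2}}

Put $z=nx/(2K)$. For $q>r$,
$$
n\,\E h_q(\xi/z)=n\int_0^\infty h_q'(u)G(zu)\,du\le\Big(\frac q{q-r}+\frac1{r-1}\Big)\frac{nw^r}{z^r}\ll\frac{w^r}{x^rn^{r-1}}\,.
$$
Suppose that $z\ge M_n$, so that $nx\ge K(M_n+z)$. Then Theorem \ref{weak1} follows from \eqref{FN2}, because $n^{-(r-1)}\le\rho_n$, and Theorem \ref{weak2} follows from \eqref{FN} with $q=r+1$. When $z<M_n$, it suffices to check that the announced bounds are larger than a positive constant.

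\smallskip

\noindent$\bullet$ Let $r\in(1,2)$. Using $G(s)\le\min(1,(w/s)^r)$ and setting $u=n(w/s)^r$,
$$
M_n\le w\psi(n)+wn^{1/r}\int_0^n\psi(u)\,u^{-1-1/r}\,du\,.
$$
The three cases of Theorem \ref{weak1} are $\gamma<1/r$, $\gamma=1/r$ and $\gamma>1/r$, and $p<d/2$ in the last two. The integral is respectively $\ll1$, $\log(en)$ and $n^{\gamma-1/r}$. Hence
\begin{equation}\label{Mn}
(M_n/n)^r\ll w^r\rho_n\,.
\end{equation}
Thus $z<M_n$ implies $1\ll w^r\rho_n/x^r$.

\smallskip

\noindent$\bullet$ Let $r>2$ and $B=2Kr/(r-2)$. By \eqref{easy}, $z<M_n$ implies $x/w\le B\psi(n)/n\le2B=:A$. The function $\phi$ is increasing, and the sequence $n\phi(B\psi(n)/n)$ is bounded: it is constant if $p\ne d/2$, and tends to $4B^2$ if $p=d/2$. Thus $1\ll e^{-n\phi(x/w)}\ind_{x\le Aw}$. \qed

\subsection{Proof of Theorem \ref{BK}}

For $q>r$ and $s\ge0$,
$$
\sum_{n\ge1}n^{\alpha r-1}h_q(s/n^\alpha)=s\sum_{n^\alpha\le s}n^{\alpha(r-1)-1}+s^q\sum_{n^\alpha>s}n^{\alpha(r-q)-1}\ll s^r\,.
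$$
Use \eqref{FN2} if $r<2$. If $r\ge2$, use \eqref{FN} with $q=r+1$; the exponential terms give a convergent series because $\alpha>1/2$. In both cases, for every $\varepsilon>0$,
$$
\sum_{n\ge1}n^{\alpha r-2}\,\P\big(T_n>K(M_n+\varepsilon n^\alpha)\big)<\infty\,.
$$
The second assertion now follows from \eqref{Mn}. For the first, we need $M_n=o(n^\alpha)$, and it is enough to prove this when $\alpha<1$. Write $n^{-\alpha}M_n=\int_0^\infty\psi(nG(n^\alpha s))\,ds$. As $L=\E\xi^{1/\alpha}$ is finite, $nG(n^\alpha s)$ tends to $0$ and is at most $Ls^{-1/\alpha}$. Since $\gamma<\alpha<1$, the function $\psi(Ls^{-1/\alpha})$ is integrable on $(0,\infty)$, and dominated convergence applies. \qed

\subsection{Proof of Theorem \ref{LIL}}

\noindent$\bullet$ Since $T_n$ is nondecreasing and $\alpha r\ge1$, \eqref{series} implies $\sum_k\P(T_{2^k}>x2^{(k+1)\alpha})<\infty$. By the Borel--Cantelli lemma, $\limsup_nT_n/n^\alpha\le4x$ almost surely. The first item follows from Theorem \ref{BK} with $\alpha=1/r$ or $\alpha=1-p/d$.

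\smallskip

\noindent$\bullet$ For $k\ge2$, apply \eqref{FN} with $q=3$, $n=2^k$ and $x=6\sigma\sqrt{2^k\log k}\ge\sigma2^{k/2}$. The first term is at most $3k^{-2}$. The second is summable in $k$ as well, because $\sum_k2^kh_3(s2^{-k/2})\ll s^2$ for $s\ge0$. By the Borel--Cantelli lemma, \eqref{easy} and the monotonicity of $T_n$, almost surely
$$
T_n\ll V\psi(n)+\sigma\sqrt{n\log\log n}\qquad\text{for all large }n\,.
$$
The second term dominates if $p>d/2$, and the first dominates if $p\le d/2$. \qed

\subsection{Proof of Theorem \ref{mom}}

The bound on $\E T_n$ is \eqref{transport} combined with \eqref{mean} for $F=\R^d$. For $r>1$,
$$
\E T_n^r\ll M_n^r+\int_0^\infty x^{r-1}\,\P\big(T_n>K(M_n+x)\big)\,dx\,,
$$
and for $q>r$,
$$
\int_0^\infty x^{r-1}h_q(\xi/x)\,dx=\Big(\frac1{r-1}+\frac1{q-r}\Big)\xi^r\,.
$$
If $r<2$, \eqref{FN2} gives $\E T_n^r\ll M_n^r+n\E\xi^r$, and we conclude by \eqref{Mn}. If $r\ge2$, \eqref{FN} with $q=r+1$ gives $\E T_n^r\ll M_n^r+(\sigma\sqrt n)^r+n\E\xi^r$, and we conclude by \eqref{easy} and $\sqrt n\le\psi(n)$. \qed

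\end{document}
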